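\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Schw}{\mathcal S}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Sy}{\mathsf{Sy}}
\newcommand{\W}{\mathsf W}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[A short proof of the compact $T(1)$ theorem]{A Short Proof of the Multilinear Wavelet Compact $T(1)$ Theorem}
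\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fragkos, Green, and Wick that characterizes compact multilinear Calder\'on-Zygmund operators by testing conditions and by a wavelet representation. The representation comes from differentiating one mollification of the form, so wavelets of different scales are never paired. A single approximation argument then gives compactness of the model operators at all exponents, including the $L^\infty$ endpoint.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an $(m+1)$-linear form on the Schwartz space $\Schw=\Schw(\R^d)$ with a standard singular kernel. Write $\Lambda^{*,j}$ for the form with arguments $0$ and $j$ exchanged, and define $m$-linear operators by
\[ \ip{f_0}{T^{*,j}(f_1,\dots,f_m)}=\Lambda^{*,j}(f_0,\dots,f_m),\qquad T=T^{*,0}. \]
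By the $T(1)$ theorem \cite{DJ,CJ,GT}, these operators are bounded on Lebesgue spaces exactly when $\Lambda$ is weakly bounded and the symbols $\bb_j=T^{*,j}(1,\dots,1)$ lie in $\BMO$. One then calls $T$ a Calder\'on-Zygmund operator (CZO). This note concerns the corresponding criterion for compactness.

The first such criterion, for $m=1$, is due to Villarroya \cite{Vil}. Mitkovski and Stockdale \cite{MS} removed its extra kernel hypotheses and shortened the proof of compactness on $L^2$. B\'enyi, Li, Oh, and Torres gave a version in the style of Stein \cite{BLOTb} and another treatment of paraproducts \cite{BLOTa}. For general $m$, Fragkos, Green, and Wick \cite{FGW} proved the equivalence of five conditions: compactness in the reflexive range, $L^2$ testing, a vanishing $T(1)$ condition, a wavelet representation, and compactness in the full range. A dyadic and weighted bilinear theory is developed in \cite{CLSY}; see \cite{Li} for rougher kernels and \cite{SW} for two parameters.

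We reprove this five-way equivalence, stated as Theorem \ref{t:all} below. The proofs in \cite{MS,FGW} subtract the paraproducts first and then estimate the matrix of the remainder between wavelets of arbitrary scales. Our argument departs from \cite{FGW} in two main respects.

First, we mollify all arguments of $\Lambda$ at one scale and differentiate in that scale. This device is taken from Coifman and Meyer's proof of the $T(1)$ theorem \cite{CM}, and was used for multilinear forms in \cite{CJ,Hart}. The observation here is that it yields the wavelet representation almost verbatim. The wavelet attached to a point is an explicit matrix coefficient of $\Lambda$, its integral is the paraproduct coefficient, and weak compactness makes its norm tend to zero. The high-low factorization, the two-scale matrix estimate, and the wavelet averaging lemma, which \cite{FGW} imports from \cite{DGW,DWW}, are not needed.

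Second, we truncate wavelet forms and paraproducts in the same way and control the error by the bounded $T(1)$ theorem. The truncations are limits of finite rank operators by the Stone-Weierstrass theorem. This replaces the Riesz-Kolmogorov argument, the separate endpoint argument, and the essential norm estimate in an orthonormal wavelet basis. Beyond textbook analysis we quote only the bounded $T(1)$ theorem and Uchiyama's description of $\CMO$, both of which are also used in \cite{FGW}.

One part of the result can be stated without wavelets. For $z=(w,t)\in\R^d\times(0,\infty)$ put
\begin{equation}\label{e:rescale}
f_z=t^{-d}f\Big(\frac{\cdot-w}{t}\Big),\qquad
\Lambda_z(f_0,\dots,f_m)=t^{md}\Lambda\big((f_0)_z,\dots,(f_m)_z\big),
\end{equation}
and let $z\to\infty$ mean $|w|+t+t^{-1}\to\infty$.

\begin{theorem}\label{t:intro}
For an $m$-linear CZO $T$, the following are equivalent.
\begin{itemize}
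\item[A.] Whenever $1<p_j\le\infty$ and $\frac1r=\sum_{j=1}^m\frac1{p_j}$, $T$ has a compact extension from $L^{p_1}\times\dots\times L^{p_m}$ to $L^r$, or to $\CMO$ if $r=\infty$.
\item[B.] Every $\bb_j$ is in $\CMO$, and $\Lambda_z(f_0,\dots,f_m)\to0$ as $z\to\infty$ for all $f_j\in C_c^\infty(\R^d)$.
\end{itemize}
\end{theorem}

In \cite{FGW} weak compactness is tested on wavelets in a window of size $M$. We require it for every $M$, which is the hypothesis their proof uses. They also remark, without proof, that one value of $M$ is enough. The example in \S\ref{s:all} shows that this remark is false in general.

The model forms are introduced in \S\ref{s:wave}. The testing conditions and the representation are treated in \S\ref{s:rep}, and compactness of the models in \S\ref{s:compact}. The full theorem is assembled in \S\ref{s:all}.

\section{Wavelets}\label{s:wave}

\subsection{The parameter space and the reproducing formula}
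Equip $Z^d=\R^d\times(0,\infty)$ with the measure $\mathrm d\mu(z)=\mathrm dw\dd t/t$; throughout, $z=(w,t)$. Pairings are bilinear, $\D=C_c^\infty(\R^d)$, $\tau_yf=f(\cdot-y)$, and $\jb y=(1+|y|^2)^{1/2}$. For a permutation $\sigma$ of $\{0,\dots,m\}$, set $\Lambda^\sigma(f_0,\dots,f_m)=\Lambda(f_{\sigma(0)},\dots,f_{\sigma(m)})$. The space $\CMO$ is the closure in $\BMO$ of $\D$, or equivalently of the continuous functions vanishing at infinity.

Fix $\theta\in\D$ equal to $1$ on $B(0,1)$, and write $\theta^R=\theta(\cdot/R)$. Fix $\vartheta\in C_c^\infty(B(0,1))$ with integral $1$. Fix also a \emph{mother wavelet}: a radial $\phi\in\D$ of mean zero with $\int_0^\infty\widehat\phi(s\xi)^2\dd s/s=1$ for $\xi\neq0$. Define $\Phi$ by
\[ \widehat\Phi(\xi)=\int_1^\infty\widehat\phi(s\xi)^2\,\frac{\mathrm ds}s=1-\int_0^1\widehat\phi(s\xi)^2\,\frac{\mathrm ds}s,\qquad \xi\ne0. \]
The first expression decays rapidly, so $\Phi$ is smooth. The second says that $\Phi=\delta_0-\int_0^1(\phi*\phi)_{(0,s)}\dd s/s$ as a distribution, so $\Phi$ has compact support and integral $1$. The approximate identity $P_tf=\Phi_{(0,t)}*f$ satisfies
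\begin{equation}\label{e:P}
P_tf=\int_{\R^d}f(x)\Phi_{(x,t)}\dd x,\qquad
-t\partial_tP_tf=\int_{\R^d}\ip f{\phi_{(w,t)}}\phi_{(w,t)}\dd w .
\end{equation}
Choose $a\ge1$ so that $\theta,\phi,\Phi$ are supported in $B(0,a)$.

\subsection{Wavelet classes and model forms}
For $0<\eta\le1$ and a function $F$ of $y=(y_1,\dots,y_m)\in\R^{md}$, let
\[ \|F\|_{\star,\eta}=\sup_{y,\ 0<|h|\le1}\jb y^{md+\eta}\Big(|F(y)|+\frac{|F(y+h)-F(y)|}{|h|^\eta}\Big), \]
and let $\|F\|_{C^\eta}$ be the same supremum without the weight. Denote by $\Sy_zF$ the result of applying $f\mapsto f_z$ in each of the $m$ variables, and put $\Psi^\eta_z=\{\Sy_zF:\|F\|_{\star,\eta}\le1\}$.

\begin{definition}
A \emph{model form} is a form
\begin{equation}\label{e:model}
U(f_0,\dots,f_m)=\int_{Z^d}\eps_z\ip{f_0}{\phi_z}\ip{f_1\otimes\dots\otimes f_m}{\nu_z}\dd\mu(z),
\end{equation}
where $\eps_z\in\mathbb C$ and $\nu_z\in\Psi_z^\eta$ are measurable in $z$, $\eps$ is bounded, and $\eta$ is fixed. If $\eps_z\to0$ as $z\to\infty$ and $\int\nu_z\dd y_1=0$ for all $z$, then $U$ and its permutations $U^\sigma$ are called \emph{compact wavelet forms}. The \emph{paraproduct form} $\Pi_\bb$ with symbol $\bb\in\BMO$ is \eqref{e:model} with $\eps_z=\ip\bb{\phi_z}$ and $\nu_z=\vartheta_z^{\otimes m}$. It is a constant multiple of a model form, since $|\ip\bb{\phi_z}|\lesssim\|\bb\|_\BMO$.
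\end{definition}

For $f_j\in\Schw$ and $G=f_1\otimes\dots\otimes f_m$ we have
\[ \int|\ip{f_0}{\phi_z}|\dd w\lesssim\min\{t\|\nabla f_0\|_1,\|f_0\|_1\},\qquad
|\ip G{\nu_z}|\lesssim\min\{\|G\|_\infty,t^{-md}\|G\|_1\}. \]
Cutting \eqref{e:model} at $t=s$ shows that it converges absolutely and that, for every $s>0$,
\begin{equation}\label{e:abs}
|U(f_0,\dots,f_m)|\lesssim\|\eps\|_\infty\big(s\|\nabla f_0\|_1\|G\|_\infty+s^{-md}\|f_0\|_1\|G\|_1\big).
\end{equation}

The next lemma separates a model form into a paraproduct part and cancellative parts. It is trivial for $m=1$. Its proof starts from the usual decomposition of a molecule into atoms \cite{CW}.

\begin{lemma}\label{l:split}
If $\|F\|_{\star,\eta}<\infty$, then
\[ F=\Big(\int F\Big)\vartheta^{\otimes m}+\sum_{k=1}^mF_k,\qquad \int_{\R^d}F_k\dd y_k=0,\qquad\|F_k\|_{\star,\eta}\lesssim\|F\|_{\star,\eta}, \]
with $F_k$ depending linearly on $F$.
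\end{lemma}

\begin{proof}
We may assume $\int F=0$ and $\|F\|_{\star,\eta}\le1$. For $n\ge0$ let $\chi_n=(\theta^{2^n})^{\otimes m}$, $\vartheta_n=\vartheta_{(0,2^n)}$, and
\[ G_n=\chi_nF-c_n\vartheta_n^{\otimes m},\qquad c_n=\int\chi_nF=\int(\chi_n-1)F=O(2^{-n\eta}). \]
With $G_{-1}=0$, the functions $H_n=G_n-G_{n-1}$ have integral zero and sum to $F$. Since $\chi_n-\chi_{n-1}$ vanishes for $|y|<2^{n-1}$ when $n\ge1$,
\begin{equation}\label{e:atom}
\operatorname{supp}H_n\subset B(0,2^na)^m,\qquad\|H_n\|_{C^\eta}\lesssim2^{-n(md+\eta)}.
\end{equation}
The operators $E_{n,k}H=\vartheta_n(y_k)\int H\dd y_k$ preserve \eqref{e:atom}, because the integration costs a factor $O(2^{nd})$ and $\|\vartheta_n\|_{C^\eta}\lesssim2^{-nd}$. Hence
\[ H_{n,k}=(I-E_{n,k})E_{n,k-1}\cdots E_{n,1}H_n \]
satisfies \eqref{e:atom} and has integral zero in $y_k$. Also $\sum_kH_{n,k}=H_n$, since $E_{n,m}\cdots E_{n,1}H_n=0$. Put $F_k=\sum_nH_{n,k}$. Within distance $1$ of $y$, only terms with $2^n\gtrsim\jb y$ are nonzero, so $\|F_k\|_{\star,\eta}\lesssim1$. By \eqref{e:atom} the series may be integrated in $y_k$ term by term.
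\end{proof}

\section{Testing conditions and the wavelet representation}\label{s:rep}

For $x=(x_0,\dots,x_m)\in\R^{(m+1)d}$ let $D(x)=\max_{i,j}|x_i-x_j|$.

\begin{definition}\label{d:cz}
A continuous $(m+1)$-linear form $\Lambda$ on $\Schw$ is a \emph{CZ form}, and $T$ is a CZO, if the following hold for some $0<\delta\le1$.
\begin{itemize}
\item[(i)] There is a kernel $K$ such that $\Lambda(f_0,\dots,f_m)=\int K\cdot(f_0\otimes\dots\otimes f_m)$ whenever the supports of the $f_j\in\D$ have no common point. It satisfies
\[ |K(x)|\le C_KD(x)^{-md},\qquad|K(x)-K(x')|\le C_K|x-x'|^\delta D(x)^{-md-\delta} \]
when $x'$ differs from $x$ in one variable $x_j$ and $|x-x'|\le D(x)/2$.
\item[(ii)] $|\Lambda_z(f_0,\dots,f_m)|\le C_\W$ for all $z$ and all $f_j\in C_c^\infty(B(0,1))$ with $\|\nabla f_j\|_\infty\le1$.
\item[(iii)] There are $\bb_0,\dots,\bb_m\in\BMO$ with $\lim_{R\to\infty}\Lambda^{*,j}(g,\theta^R,\dots,\theta^R)=\ip{\bb_j}g$ for every $g\in\D$ of mean zero.
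\end{itemize}
\end{definition}

Given $\vec p\in(1,\infty]^m$, write $L^{\vec p}=L^{p_1}\times\dots\times L^{p_m}$ and $\frac1r=\sum_j\frac1{p_j}$. Let $X_r=L^r$ for $r<\infty$ and $X_\infty=\BMO$. A multilinear operator is compact if it maps bounded sets to precompact sets.

\begin{definition}
We call $T$ a \emph{compact CZO} if for every $\vec p\in(1,\infty]^m$ it has a compact extension $L^{\vec p}\to X_r$, with range in $\CMO$ when $r=\infty$. It is \emph{compact in the reflexive range} if this holds whenever all $p_j<\infty$ and $r>1$.
\end{definition}

Here are the two results that we quote. The \emph{$T(1)$ theorem} (\cite{DJ,CJ}, with the full range of exponents from \cite[Theorem 3]{GT}) states that every CZO satisfies
\begin{equation}\label{e:T1}
\|T(f_1,\dots,f_m)\|_{X_r}\le C\Big(C_K+C_\W+\sum_{j=0}^m\|\bb_j\|_\BMO\Big)\prod_{j=1}^m\|f_j\|_{p_j},\qquad f_j\in\D,
\end{equation}
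for all $\vec p\in(1,\infty]^m$, with $C=C(m,d,\delta,\vec p)$. To state \emph{Uchiyama's criterion} \cite[p.~166]{Uch}, fix an open cube $Q\subset B(0,1)$ centered at $0$. If $\bb\in\BMO$ and the mean oscillation of $\bb$ on $w+tQ$ tends to zero as $z\to\infty$, then $\bb\in\CMO$.

Put $q=m+1$, so that $q'=q/m$. By \eqref{e:T1}, $\Lambda$ extends boundedly to $(L^q)^{m+1}$. The form $\Lambda_z$ of \eqref{e:rescale}, whose operators we denote by $T_z^{*,j}$, has the same Lebesgue space bounds as $\Lambda$. Its kernel $t^{md}K(w+tx_0,\dots,w+tx_m)$ has the same constant $C_K$. All of this applies equally to each $\Lambda^\sigma$. Implicit constants in this section may depend on $\Lambda$, but never on $z$.

\begin{lemma}\label{l:tail}
Let $\Lambda$ be a CZ form and let $g\in C_c^\infty(B(0,a))$ have mean zero.
\begin{itemize}
\item[(a)] If $f_j\in\D$ and $G=f_1\otimes\dots\otimes f_m$ vanishes on $B(0,2a)^m$, then
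\[ |\Lambda_z(g,f_1,\dots,f_m)|\lesssim\|g\|_1\int|G(y)|\,|y|^{-md-\delta}\dd y. \]
\item[(b)] If $f\in\D$ equals $1$ on $B(0,R)$ and $R\ge2a$, then
\[ |\Lambda_z(g,f,\dots,f)-\ip{\bb_0}{g_z}|\lesssim R^{-\delta}\|g\|_1\|f\|_\infty^m. \]
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the supports have no common point. Use the kernel formula and subtract the value of the kernel at $x_0=0$. For (b), let $\tilde f=\theta^N(w+t\,\cdot)$. As $N\to\infty$,
\[ \Lambda_z(g,\tilde f,\dots,\tilde f)=\Lambda(g_z,\theta^N,\dots,\theta^N)\to\ip{\bb_0}{g_z}. \]
The difference $f^{\otimes m}-\tilde f^{\otimes m}$ is a sum of $m$ tensor products, each with a factor $f-\tilde f$. For large $N$ they vanish on $B(0,R)^m$, and (a) applies.
\end{proof}

The weak compactness property of \cite{FGW} involves two auxiliary functions $\psi^2,\psi^4\in\D$. We keep their labels, but assume only that they are not both zero.

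\begin{definition}\label{d:W}
For $M\ge1$ let
\[ \W^M_\Lambda(z)=t^{md}\sup\big|\Lambda^\sigma\big(g^1_{(w_1,s)},\dots,g^{m-1}_{(w_{m-1},s)},\phi_{(w_m,s)},\phi_z\big)\big|. \]
The supremum runs over all $\sigma$, all strings $(g^1,\dots,g^{m-1})=(\psi^2,\dots,\psi^2,\psi^4,\dots,\psi^4)$, in which either block may be empty, and all $s,w_1,\dots,w_m$ with
\[ 2^{-M}t\le s\le2^Mt,\qquad\Big(\sum_{i=1}^m|w_i-w|^2\Big)^{1/2}\le2^Mt. \]
A CZ form is \emph{weakly compact} if $\lim_{z\to\infty}\W_\Lambda^M(z)=0$ for every $M\ge1$.
\end{definition}

The next lemma removes the wavelets from this definition, leaving a condition of the kind used in \cite{MS}.

\begin{lemma}\label{l:weak}
For a CZ form $\Lambda$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is weakly compact.
\item[(b)] $\Lambda_z\to0$ pointwise on $\D^{m+1}$ as $z\to\infty$.
\item[(c)] $\Lambda_z\to0$ uniformly on compact subsets of $(L^q)^{m+1}$ as $z\to\infty$.
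\end{itemize}
\end{lemma}

\begin{proof}
The $\Lambda_z$ are uniformly bounded on $(L^q)^{m+1}$. So (c) holds as soon as $\Lambda_z\to0$ pointwise on a product of sets, each of which has dense span in $L^q$. In particular (b) and (c) are equivalent. Moreover (c) implies (a), since $\W^M_\Lambda(z)$ is the supremum of $|\Lambda_z|$ over a compact set independent of $z$.

Assume (a), and let $\psi$ be a nonzero member of $\{\psi^2,\psi^4\}$. Given $y_0,\dots,y_m\in\R^d$, there is an $M$ independent of $z$ such that
\[ |\Lambda_z(\tau_{y_0}\psi,\dots,\tau_{y_{m-2}}\psi,\tau_{y_{m-1}}\phi,\tau_{y_m}\phi)|\le\W^M_\Lambda(w+ty_m,t), \]
and the right side tends to zero as $z\to\infty$. To obtain (c), we recall Wiener's argument that the translates of a nonzero $g\in\D$ have dense span in $L^q$. If $h\in L^{q'}$ annihilates them, then $\widehat h$ is a function because $q'\le2$, and $\widehat h(\xi)\widehat g(-\xi)=0$. The analytic function $\widehat g$ is nonzero almost everywhere, so $h=0$.
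\end{proof}

We turn to the necessary conditions. The deduction of $\bb_j\in\CMO$ follows \cite[\S3]{FGW}.

\begin{proposition}\label{p:nec}
Let $T$ be a CZO. If $T:(L^q)^m\to L^{q'}$ is compact, then for all compactly supported $\varphi^1,\dots,\varphi^m\in L^\infty$ and all $j=0,\dots,m$,
\begin{equation}\label{e:test}
\lim_{z\to\infty}t^{md-\frac d2}\|T^{*,j}(\varphi^1_z,\dots,\varphi^m_z)\|_2=0.
\end{equation}
In turn, \eqref{e:test} implies that $\Lambda$ is weakly compact and that every $\bb_j$ is in $\CMO$.
\end{proposition}

\begin{proof}
The quantity in \eqref{e:test} equals $\|u^z\|_2$, where $u^z=T_z^{*,j}(\varphi^1,\dots,\varphi^m)$.

Suppose that $\mathcal K=\{T(f_1,\dots,f_m):\|f_i\|_q\le1\}$ is precompact in $L^{q'}$, and fix $R>0$. The seminorms
\[ N_z(h)=t^{-d/q}\int_{B(w,Rt)}|h| \]
are uniformly bounded on $L^{q'}$. For $h\in\D$, $N_z(h)$ is $O(\min\{t^{d/q'},t^{-d/q}\})$ and vanishes when $|w|-Rt$ is large. Hence $N_z\to0$ uniformly on $\mathcal K$ as $z\to\infty$. The map $f\mapsto t^{d/q'}f_z$ is an isometry of $L^q$, and $(m+1)d/q'=md$. Therefore
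\[ \sup\big\{|\Lambda_z(f_0,\dots,f_m)|:|f_i|\le\mathbf 1_{B(0,R)}\text{ for all }i\big\}\lesssim_R\sup_{h\in\mathcal K}N_z(h)\to0. \]
The left side treats all arguments alike, so $u^z\to0$ in $L^1_{\rm loc}$ for every $j$. Since $u^z$ is bounded in $L^3$ by \eqref{e:T1}, it tends to zero in $L^2_{\rm loc}$. Finally, the kernel formula extends to the $\varphi^i$ by mollification, and gives $|u^z(x)|\lesssim|x|^{-md}$ outside a fixed ball. This bound is square integrable at infinity, so \eqref{e:test} follows.

Now assume \eqref{e:test}. Condition (b) of Lemma \ref{l:weak} follows from the Cauchy-Schwarz inequality. If $g\in C_c^\infty(Q)$ has mean zero and $\|g\|_2\le1$, then Lemma \ref{l:tail}(b) for $\Lambda^{*,j}$ gives
\[ |\ip{\bb_j}{g_z}|\le\|T_z^{*,j}(\theta^R,\dots,\theta^R)\|_2+CR^{-\delta}. \]
The supremum of the left side over $g$ is a fixed multiple of the $L^2$ mean oscillation of $\bb_j$ on $w+tQ$. Let $z\to\infty$, then $R\to\infty$, and apply Uchiyama's criterion.
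\end{proof}

The following proposition is the main step.

\begin{proposition}\label{p:rep}
If $\Lambda$ is a weakly compact CZ form, then $\Lambda-\sum_{j=0}^m\Pi_{\bb_j}^{*,j}$ is a sum of $m(m+1)$ compact wavelet forms. Their exponent $\eta$ may be any number in $(0,\delta)$.
\end{proposition}

\begin{proof}
Let $f_0,\dots,f_m\in\Schw$. In $L^q$, $P_tf_j$ tends to $f_j$ as $t\to0$ and to $0$ as $t\to\infty$. Thus
\[ \Lambda(f_0,\dots,f_m)=-\int_0^\infty\partial_t\big[\Lambda(P_tf_0,\dots,P_tf_m)\big]\dd t. \]
The integrals in \eqref{e:P} converge in $L^q$, so they commute with $\Lambda$. The product rule then gives $\Lambda=\sum_{j=0}^mV_j^{*,j}$, where
\[ V_j(f_0,\dots,f_m)=\int_{Z^d}\ip{f_0}{\phi_z}\,\Lambda^{*,j}(\phi_z,P_tf_1,\dots,P_tf_m)\dd\mu(z). \]
We will see that each $V_j$ is a model form, so these integrals converge absolutely. By symmetry it suffices to write $V_0-\Pi_{\bb_0}$ as a sum of $m$ compact wavelet forms.

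Define
\[ F^z(y)=\Lambda_z(\phi,\tau_{y_1}\Phi,\dots,\tau_{y_m}\Phi),\qquad y\in\R^{md}. \]
Then $\Sy_zF^z(y)=\Lambda(\phi_z,\Phi_{(y_1,t)},\dots,\Phi_{(y_m,t)})$, so the first identity in \eqref{e:P} gives
\begin{equation}\label{e:V}
V_0(f_0,\dots,f_m)=\int_{Z^d}\ip{f_0}{\phi_z}\ip{f_1\otimes\dots\otimes f_m}{\Sy_zF^z}\dd\mu(z).
\end{equation}

\emph{The norm of $F^z$.} A first derivative of $F^z$ is given by the same formula as $F^z$, with one $\Phi$ replaced by some $-\partial_i\Phi$. Using the $L^q$ bound for bounded $y$ and Lemma \ref{l:tail}(a) for large $y$, we get
\[ |F^z(y)|+|\nabla F^z(y)|\lesssim\jb y^{-md-\delta}. \]
By Lemma \ref{l:weak}(c), the left side tends to zero as $z\to\infty$, locally uniformly in $y$. Since $\eta<\delta$, it follows that $\|F^z\|_{\star,\eta}$ is bounded and tends to zero. The same decay bound shows that $z\mapsto F^z$ is continuous in this norm, because $F^z(y)$ and $\nabla F^z(y)$ are continuous in $(z,y)$.

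\emph{The integral of $F^z$.} The functions $\Phi*\theta^R$ are uniformly bounded and equal $1$ on $B(0,R-a)$. By Lemma \ref{l:tail}(b),
\[ \int F^z=\lim_{R\to\infty}\ip{F^z}{(\theta^R)^{\otimes m}}=\lim_{R\to\infty}\Lambda_z(\phi,\Phi*\theta^R,\dots,\Phi*\theta^R)=\ip{\bb_0}{\phi_z}. \]

Lemma \ref{l:split} now gives $F^z=\ip{\bb_0}{\phi_z}\vartheta^{\otimes m}+\sum_{k=1}^mF^z_k$. Insert this in \eqref{e:V}. The first term produces $\Pi_{\bb_0}$. The term $F_k^z$ produces \eqref{e:model} with
\[ \eps_z=\|F_k^z\|_{\star,\eta}\lesssim\|F^z\|_{\star,\eta},\qquad\nu_z=\eps_z^{-1}\Sy_zF_k^z, \]
where $\nu_z=0$ if $\eps_z=0$. Exchanging the arguments $1$ and $k$ shows that this is a compact wavelet form.
\end{proof}

\section{Compactness of wavelet forms and paraproducts}\label{s:compact}

Fix $\vec p\in(1,\infty]^m$, and let $\|S\|$ be the norm of an $m$-linear operator $S:L^{\vec p}\to X_r$. For $r<1$ this is a quasi-norm. In all cases $X_r$ is a complete metric space, so a Cauchy sequence of compact operators has a compact limit.

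\begin{lemma}\label{l:kernel}
Let $\kappa$ be continuous on $\R^{(m+1)d}$, with $|\kappa(x)|\lesssim\jb x^{-md-\eta}$ for some $\eta>0$. Then
\[ S(f_1,\dots,f_m)(x_0)=\int\kappa(x)f_1(x_1)\cdots f_m(x_m)\dd x_1\cdots\mathrm dx_m \]
is compact from $L^{\vec p}$ to $X_r$, with range in $\CMO$ if $r=\infty$. Moreover, $\|S\|$ can be computed using only $f_j\in\D$.
\end{lemma}

\begin{proof}
Let $\gamma=\eta/(m+2)$ and
\[ \omega_0=\jb\cdot^{-d/r-\gamma}\in L^r,\qquad\omega_j=\jb\cdot^{-d/p_j'-\gamma}\in L^{p_j'},\qquad\omega=\omega_0\otimes\dots\otimes\omega_m. \]
The decay exponents add up to $md+(m+1)\gamma<md+\eta$, so $\kappa/\omega$ vanishes at infinity. By the Stone-Weierstrass theorem, for each $\rho>0$ there is a finite sum $\kappa'$ of tensor products of functions in $C_c(\R^d)$ with $|\kappa-\kappa'|\le\rho\omega$. Its operator $S'$ has range in a finite-dimensional subspace of $C_c(\R^d)$. By H\"older's inequality,
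\[ |(S-S')(f_1,\dots,f_m)|\lesssim\rho\,\omega_0\prod_j\|f_j\|_{p_j}. \]
So $S$ is compact into $L^r$. If $r=\infty$, its values are continuous and vanish at infinity, so it is compact into $\CMO$.

For the last claim, note that $S$ is continuous from $\prod_jL^1(\omega_j)$ to $L^r$. By truncation and mollification, each function in the unit ball of $L^{p_j}$ is an $L^1(\omega_j)$ limit of functions of $\D$ in that ball.
\end{proof}

The kernel estimates in the next proof are standard; compare \cite[\S2]{DGW}.

\begin{lemma}\label{l:trunc}
Let $U$ be a model form whose coefficient $\eps$ vanishes outside a compact subset of $Z^d$, and put
\[ \beta=\int_{Z^d}\eps_z\Big(\int\nu_z\Big)\phi_z\dd\mu(z). \]
Then the operator $S$ of any $U^\sigma$ is as in Lemma \ref{l:kernel}, and
\[ \|S\|\lesssim\|\eps\|_\infty+\|\beta\|_\BMO \]
with a constant independent of the compact set.
\end{lemma}

\begin{proof}
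The kernel of $U$ is $\kappa=\int\eps_z\,\phi_z\otimes\nu_z\dd\mu(z)$. As $z$ ranges over a compact set, $\kappa$ is continuous and $O(\jb x^{-md-\eta})$. So Lemma \ref{l:kernel} applies, and it remains to bound the constants in \eqref{e:T1}.

If $\phi_z(x_0)\ne0$, then $|x_0-w|\le at$ and $D(x)\lesssim t+\max_{j\ge1}|x_j-w|$. Hence
\[ \int_{\R^d}|(\phi_z\otimes\nu_z)(x)|\dd w\lesssim\frac{t^\eta}{(t+D(x))^{md+\eta}}. \]
Let $x'$ be as in Definition \ref{d:cz}(i) and $h=|x-x'|$. The difference of the values at $x$ and $x'$ obeys the same bound with an extra factor $\min\{1,h/t\}^\eta\le(h/t)^{\eta/2}$. Indeed, for $h\le t$ use the H\"older continuity of $\phi_z$ and $\nu_z$, and for $h>t$ use the size bound at both points and $D(x')\ge D(x)/2$. Integration against $\mathrm dt/t$ gives the kernel estimates with $\delta=\eta/2$ and $C_K\lesssim\|\eps\|_\infty$.

Next, \eqref{e:abs}, with $s$ equal to the scale of the test functions, gives $C_\W\lesssim\|\eps\|_\infty$. Finally, dominated convergence shows that the symbol $\bb_0$ of $U$ is $\beta$. The other symbols vanish because $\int\phi_z=0$.
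\end{proof}

We now truncate in $z$, as in \cite[\S4]{FGW}. For paraproducts we first replace the symbol by a test function, as Uchiyama did for commutators \cite{Uch}.

\begin{proposition}\label{p:compact}
Let $U$ be a compact wavelet form, or a paraproduct form with symbol in $\CMO$. Then the operator $S$ of any $U^\sigma$ has a compact extension $L^{\vec p}\to X_r$, with range in $\CMO$ if $r=\infty$.
\end{proposition}

\begin{proof}
We may assume that $U$ is given by \eqref{e:model}. Keeping $\nu_z$ fixed, we construct bounded, compactly supported $\eps^n$ that converge uniformly to $\eps$, and for which the functions $\beta_n$ of Lemma \ref{l:trunc} converge in $\BMO$.

For a wavelet form, restrict $\eps$ to $\{|w|+t+t^{-1}\le n\}$. Then $\beta_n=0$. For $\Pi_\bb$, choose $g_n\in\D$ tending to $\bb$ in $\BMO$, so that $\ip{g_n}{\phi_z}\to\ip\bb{\phi_z}$ uniformly in $z$, and set
\[ \eps_z^n=\ip{g_n}{\phi_z}\mathbf 1_{\{1/N<t<N\}}. \]
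This has compact support, and $\beta_n=P_{1/N}g_n-P_Ng_n$ by \eqref{e:P}. As $N\to\infty$, $\beta_n\to g_n$ uniformly. Also $\eps^n_z\to\ip{g_n}{\phi_z}$ uniformly, because $|\ip{g_n}{\phi_z}|\lesssim_n\min\{t,t^{-d}\}$. Take $N=N(n)$ so large that both errors are below $1/n$.

Let $S_n$ be the operator obtained from $S$ by replacing $\eps$ with $\eps^n$. By Lemma \ref{l:trunc}, each $S_n$ is compact, and
\[ \|S_n-S_{n'}\|\lesssim\|\eps^n-\eps^{n'}\|_\infty+\|\beta_n-\beta_{n'}\|_\BMO\to0. \]
So $S_n$ has a compact limit $\bar S$, with range in $\CMO$ if $r=\infty$. To see that $\bar S$ extends $S$, let $\mathbf f\in\Schw^m$. By \eqref{e:abs}, $S_n\mathbf f\to S\mathbf f$ as distributions, and by the case $p_j=2m$ the convergence holds in $L^2$. Hence $\bar S\mathbf f=S\mathbf f$, modulo constants if $r=\infty$.
\end{proof}

\section{Main result and proof}\label{s:all}

We can now prove the main theorem of \cite[\S6]{FGW}.

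\begin{theorem}\label{t:all}
Let $T$ be an $m$-linear CZO with form $\Lambda$ and symbols $\bb_0,\dots,\bb_m$. The following five conditions are equivalent.
\begin{itemize}
\item[A.] $T$ is compact in the reflexive range.
\item[B.] For all compactly supported $\varphi^1,\dots,\varphi^m\in L^\infty$ and all $j=0,\dots,m$,
\[ \lim_{z\to\infty}t^{md-\frac d2}\|T^{*,j}(\varphi^1_z,\dots,\varphi^m_z)\|_2=0. \]
\item[C.] Every $\bb_j$ is in $\CMO$, and $\lim_{z\to\infty}\W^M_\Lambda(z)=0$ for every $M\ge1$.
\item[D.] Every $\bb_j$ is in $\CMO$, and there are finitely many compact wavelet forms $U_k$ with
\[ \Lambda=\sum_kU_k+\sum_{j=0}^m\Pi_{\bb_j}^{*,j}\quad\text{on }\Schw^{m+1}. \]
\item[E.] All of $T^{*,0},\dots,T^{*,m}$ are compact CZOs.
\end{itemize}
In D, $m(m+1)$ wavelet forms suffice.
\end{theorem}

\begin{proof}
The tuple $(q,\dots,q)$ lies in the reflexive range, so Proposition \ref{p:nec} gives A $\Rightarrow$ B $\Rightarrow$ C. Proposition \ref{p:rep} gives C $\Rightarrow$ D. Proposition \ref{p:compact}, applied to each summand, gives D $\Rightarrow$ E. Finally, A is a special case of E.
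\end{proof}

Theorem \ref{t:intro} follows from Theorem \ref{t:all} and Lemma \ref{l:weak}. We close by explaining the quantifier in C.

\subsection*{Example}
The product form $\Lambda(f_0,\dots,f_m)=\int f_0\cdots f_m$ is a CZ form with $K=0$ and $\bb_j=0$. It is not compact, since $\Lambda_z=\Lambda$. Nevertheless $\W^1_\Lambda$ can vanish identically.

In \cite[\S2]{FGW}, the functions $\psi^2,\psi^4$ come from a factorization
\[ P_sf=\int_{\R^d}\big(\ip f{\psi^1_{(u,s)}}\psi^2_{(u,s)}+\ip f{\psi^3_{(u,s)}}\psi^4_{(u,s)}\big)\dd u,\qquad\operatorname{supp}\psi^i\subset B(0,1). \]
Replace $\phi$ by $\phi_{(0,\rho)}$ and each $\psi^i$ by $\psi^i_{(v,\rho)}$, where $|v|=\frac12$ and $\rho$ is small. The new $\phi$ is a mother wavelet. The factorization, the support condition, and the smoothness and integrals of the $\psi^i$ are all preserved.

A nonzero term in $\W^1_\Lambda(z)$ now requires $|w_i+sv-w|\lesssim\rho t$ for all $i<m$, since the supports must meet. As $s\ge t/2$, this forces $|w_i-w|\ge t/5$ for small $\rho$. For $m>101$ that contradicts $\sum_i|w_i-w|^2\le4t^2$, so $\W^1_\Lambda\equiv0$. Thus ``every $M$'' cannot in general be replaced by ``some $M$''. We do not decide whether one window suffices for particular wavelets or for small $m$, as the linear and bilinear restatements in \cite{FGW} presuppose.

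\end{document}
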